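\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\bl}{{\boldsymbol \ell}}
\newcommand{\bk}{{\boldsymbol \kappa}}
\newcommand{\blam}{{\boldsymbol \lambda}}
\newcommand{\bmu}{{\boldsymbol \mu}}
\newcommand{\bbeta}{{\boldsymbol \beta}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
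\newtheorem{Def}[thm]{Definition}

\begin{document}

\title[Optimal dimension for return sets]{The optimal dimension for exponential-polynomial return sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scanlon and Yasufuku proved that the solution set in $\NN^n$ of a system of
exponential-polynomial equations is the return set, to an algebraic subgroup, of
$n$ commuting endomorphisms of some torus $\Gm^N$, and asked how small $N$ can be.
We show that for systems of degree at most $d$ with at most $m$ terms
$P(\bx)\blam^{\bx}$ in all, Galois conjugates included, the least $N$ which always suffices is
$$
m\left(\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lceil d/2\rceil-1}{n}\right).
$$
For $n\geq 3$ and $d\geq 1$ this number cannot be lowered even if the torus is replaced by any
semiabelian variety in characteristic zero and the subgroup by any closed subvariety.
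\end{abstract}

\maketitle

\section{Introduction}

Ghioca, Tucker and Zieve~\cite{GTZ} found that the set of times at which the orbit of a point under
several commuting endomorphisms of a torus meets a subvariety need not have the linear structure
suggested by the Mordell-Lang theorem. Scanlon and Yasufuku~\cite[Theorem 2.4]{SY} then showed that
every subset of $\NN^n$ defined by exponential-polynomial equations over the algebraic integers is such
a return set, with an algebraic subgroup as the target. They left open the following
question (Remark 6.4 of~\cite{SY}).

\begin{question}
\label{qsy}
How large must $N$ be for all exponential polynomials of a given degree to be realized in this way on $\Gm^N$?
\end{question}

The construction in~\cite{SY} uses a separate block for each monomial, and with the weights of its
Lemma 4.2 each nonconstant monomial costs more than $n!$ dimensions. It is observed there that
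linear functions need only two. The construction was later used in positive characteristic by
Corvaja, Ghioca, Scanlon and Zannier~\cite{CGSZ}, and Bell~\cite{Bell} has recently encoded
Diophantine equations by the orbit of a subvariety under a single map. We know of no earlier answer to
Question~\ref{qsy}.

If one insists on reproducing the \emph{values} of a function, the question belongs to the classical
theory of linear representations of Sch\"utzenberger and Fliess (see~\cite[Chapter 2]{BR}), and the
least dimension is that of the span of the translates of the function. A return set, however, records only
the \emph{zeros}, and these may be far cheaper. The translates of $(x_1^2+\cdots+x_n^2)^k+1$ span a
space as large as the degree permits, but the zero set is empty. For a less trivial example, no single
linear equation defines $\{\ell_1=\ell_2,\ \ell_3=\ell_4\}\subseteq\NN^4$, but the two-term equation
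$2^{\ell_1}3^{\ell_3}=2^{\ell_2}3^{\ell_4}$ does. A lower bound must therefore exclude all other
equations with the same solutions, whatever their degrees and bases.

In this note we answer Question~\ref{qsy} for return sets, in every degree and for every number of variables and of
terms. For instance, the optimal dimension is $n+2$ for a quadratic polynomial over $\ZZ$ in $n$
variables and $2n+2$ for a cubic. For the upper bound we take a lattice of translates as the character
group of the torus. Most of the work lies in the lower bound. For $n\leq 2$ it comes from a triangular
Hankel matrix. For $n\geq 3$ we write down an equation $f=0$ with so many solutions that, by $p$-adic
interpolation and a theorem of Ax, any competing equation is a multiple of $f$ on a suitable
progression. We choose $f$ so that every one of its nonzero multiples has many independent translates.

\section{Conventions and statement of main theorems}

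We write $\NN=\{0,1,2,\ldots\}$, let $\cO$ be the ring of all algebraic integers, and fix $n\geq 1$.
For $n$-tuples we set $\blam^{\bl}:=\prod\lambda_i^{\ell_i}$, with $0^0=1$. Endomorphisms are
endomorphisms of algebraic groups, and subvarieties may be reducible.

\begin{Def}
If $\Phi=(\Phi_1,\ldots,\Phi_n)$ is a tuple of commuting self-maps of $X$, we put
$\Phi^{\bl}:=\Phi_1^{\circ\ell_1}\circ\cdots\circ\Phi_n^{\circ\ell_n}$. The \emph{return set} of a point $P$ to $Y\subseteq X$ is
$$
E(P,\Phi,Y):=\{\bl\in\NN^n ~:~ \Phi^{\bl}(P)\in Y\}.
$$
A subset of $\NN^n$ is \emph{realized on $\Gm^N$} if it equals $E(P,\Phi,Y)$ for some commuting
endomorphisms $\Phi_i$ of $\Gm^N$, point $P\in\Gm^N(\QQ)$, and algebraic subgroup $Y\leq\Gm^N$.
\end{Def}

\begin{Def}
Let $A$ be a subring of a field of characteristic zero. An \emph{exponential polynomial over $A$} is an expression
$$
f=\sum_{j=1}^m P_j(\bx)\blam_j^{\bx}
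$$
with nonzero \emph{coefficients} $P_j\in A[x_1,\ldots,x_n]$ and distinct \emph{bases} $\blam_j\in A^n$.
It has $m$ \emph{terms}, and its \emph{degree} is $\max\deg P_j$. A \emph{system} $\cF$ is a finite set of
such expressions, its degree is the largest of their degrees, and $Z(\cF)$ is the set of their common zeros in $\NN^n$.
The \emph{length} of a system over $\cO$ is the total number of terms in all the distinct Galois conjugates of its members.
\end{Def}

The sets $Z(\cF)$ and the notion of degree are those of~\cite{SY}. A nonzero polynomial over $\ZZ$ has length one,
however many monomials it contains. The length of a system over $\ZZ$ is its total number of terms, and
$r$ equations with $t$ terms each over a number field of degree $e$ have length at most $ert$. Put
$$
c(n,d):=\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lceil d/2\rceil-1}{n}.
$$

\begin{thm}
\label{main}
Let $n,m\geq 1$ and $d\geq 0$.
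\begin{itemize}
\item[(a)] If $\cF$ is a system over $\cO$ of degree at most $d$ and length at most $m$, then $Z(\cF)$ is
realized on $\Gm^N$ with $N=m\,c(n,d)$.
\item[(b)] There is a single exponential polynomial over $\ZZ$, of degree at most $d$ and with at most $m$ terms,
whose zero set is not realized on $\Gm^N$ for any $N<m\,c(n,d)$.
\end{itemize}
\end{thm}

From three variables on, the lower bound holds in a much stronger form.

\begin{thm}
\label{rigid}
Let $n\geq 3$ and $d_1,\ldots,d_m\geq 1$. There is an exponential polynomial $f$ over $\ZZ$ whose $m$ coefficients
have degrees $d_1,\ldots,d_m$ and which has the following property. If $X$ is a semiabelian variety over a field $K$ of
characteristic zero and $Z(f)=E(P,\Phi,V)$ for commuting endomorphisms $\Phi_i$ of $X$, a point $P\in X(K)$,
and a closed subvariety $V\subseteq X$, then
$$
\dim X\geq\sum_{j=1}^m c(n,d_j).
$$
\end{thm}

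Question~\ref{qsy} may also be read as asking for one orbit which serves for all equations, only the target
being allowed to change. The answer is then different, and easier.

\begin{thm}
\label{universal}
Let $\Sigma\subseteq(\cO\smallsetminus\{0\})^n$ be a Galois-stable set with $m\geq1$ elements. Call a pair $(P,\Phi)$, consisting of a point of $\Gm^N(\QQ)$ and commuting endomorphisms of $\Gm^N$,
universal if for every system $\cF$ over $\cO$ of degree at most $d$ with bases in $\Sigma$ there is
an algebraic subgroup $Y$ with $Z(\cF)=E(P,\Phi,Y)$. The least $N$ admitting a universal pair is $m\binom{n+d}{n}$.
\end{thm}

\section{Some lemmata on exponential polynomials}

\begin{Def}
For $G\in\CC[\bx]$, let $\partial(G)$ be the span of the partial derivatives of $G$ of all orders, including $G$ itself.
For an exponential polynomial $f$ over $\CC$, let $T(f)$ be the span of the functions $\bl\mapsto f(\bl+\bk)$ on $\NN^n$, for $\bk\in\NN^n$.
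\end{Def}

The first lemma is standard.

\begin{lem}
\label{translates}
Let $f=\sum P_j\blam_j^{\bx}$ be an exponential polynomial over $\CC$. Then
$\dim T(f)\leq\sum\dim\partial(P_j)$. If all $\blam_j$ lie in $(\CC^\times)^n$, then equality holds, and
restriction to $\NN_{>0}^n$ is injective on $T(f)$.
\end{lem}
\begin{proof}
By Taylor's formula $T(f)\subseteq\sum\partial(P_j)\blam_j^{\bx}$. Now suppose that all $\blam_j\in(\CC^\times)^n$, and
work in the formal direct sum $\bigoplus_j\CC[\bx]\blam_j^{\bx}$. The shift $\sigma_i:x_i\mapsto x_i+1$ acts on
the coefficient of $\blam^{\bx}$ as $\lambda_i\exp(\partial/\partial x_i)$, so the summands are the joint
generalized eigenspaces of the shifts. A finite-dimensional shift-stable subspace is thus the direct sum of its
intersections with the summands, and each intersection is stable under $\partial/\partial x_i=\log(\sigma_i/\lambda_i)$.
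It follows that the formal translates of $f$ span $\bigoplus\partial(P_j)\blam_j^{\bx}$. It also follows that every nonzero
shift-stable subspace of this space contains some $\blam_j^{\bx}$. The elements vanishing on $\NN_{>0}^n$ form a
shift-stable subspace containing no $\blam_j^{\bx}$, which is therefore zero.
\end{proof}

The second lemma is not needed for the dimension bounds. It shows that the restriction to algebraic integers
in the realization theorem can be dropped.

\begin{lem}
\label{descent}
If $\cF$ is a system over a field $K$ of characteristic zero, then $Z(\cF)=Z(\cF')$ for some system $\cF'$ over $\cO$.
\end{lem}
\begin{proof}
We may assume that $\Qbar\subseteq K$ and that $\cF$ consists of one $f=\sum P_j\blam_j^{\bx}$. Let $A\subseteq K$ be the
$\Qbar$-algebra generated by the coefficients of the $P_j$, the nonzero entries of the $\blam_j$, and the inverses of these entries.
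Let $\mathfrak m$ be a maximal ideal of $A$, and write $\alpha\mapsto\bar\alpha$ for the map $A\to A/\mathfrak m=\Qbar$.
By Krull's intersection theorem, $f(\bl)=0$ if and only if $\varphi(f(\bl))=0$ for every $\Qbar$-linear
$\varphi:A\to\Qbar$ which kills a power of $\mathfrak m$. A nonzero entry $\alpha$ of a base has the form
$\bar\alpha(1+\nu)$ with $\nu\in\mathfrak m$, so that
$\alpha^\ell\equiv\bar\alpha^\ell\sum_{i<k}\binom{\ell}{i}\nu^i \pmod{\mathfrak m^k}$.
Hence all the functions $\varphi\circ f$ lie in the noetherian $\Qbar[\bx]$-module $\sum_j\Qbar[\bx]\bar\blam_j^{\bx}$.
Finitely many of them generate the same submodule as all of them, and these have $Z(f)$ as their set of common zeros.
Multiplying them by $D^{1+x_1+\cdots+x_n}$ for a suitable integer $D>0$ clears all denominators.
\end{proof}

\section{Some linear algebra of partial derivatives}

The number $c(n,d)$ is the length of a compressed Gorenstein algebra. Emsalem and Iarrobino showed that it is the dimension of
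$\partial(G)$ for a general $G$ of degree $d$ (see~\cite{Iar}). We need only the easy inequality.

\begin{lem}
\label{upper}
If $\deg G\leq d$, then $\dim\partial(G)\leq c(n,d)$.
\end{lem}
\begin{proof}
There are $\binom{n+\lceil d/2\rceil-1}{n}$ derivatives of order less than $\lceil d/2\rceil$. All the others have
degree at most $\lfloor d/2\rfloor$.
\end{proof}

\begin{Rk}
Multiplying a polynomial by another can lower $\dim\partial$ drastically. Let
$G=\sum_{i=0}^d x^iy^{d-i}=(d+1)\int_0^1(tx+(1-t)y)^d\,dt$. If a form $D$ of degree at most $d/2$ has $D(\partial)G=0$,
then $D(t,1-t)$ is orthogonal to itself on $[0,1]$, so $D=0$. As in the proof below, it follows that $\dim\partial(G)=c(2,d)$, which is about $d^2/4$.
Yet $(x-y)G=x^{d+1}-y^{d+1}$ has only $2d+2$ independent derivatives.
\end{Rk}

Powers of a quadratic form do not suffer from this defect. For the power itself the following is due to
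Reznick~\cite{Rez}; what matters here is that it holds for every multiple.

\begin{prop}
\label{multiples}
Let $q$ be a nondegenerate quadratic form in $n\geq 3$ variables. Let $G\in\CC[\bx]$ be nonzero of degree at least $d$,
and suppose that its homogeneous part of top degree is divisible by $q^{\lfloor d/2\rfloor}$. Then $\dim\partial(G)\geq c(n,d)$.
\end{prop}
\begin{proof}
Let $F$ be the top part of $G$, $e:=\deg F$, and $k:=\lfloor d/2\rfloor$. For a form $D$ write $D(\partial)$ for the associated
differential operator. Whenever $D(\partial)F$ is nonzero it is the top part of $D(\partial)G$. Hence
$$
\dim\partial(G)\geq\dim\partial(F)=\sum_{i=0}^e r_i,
$$
where $r_i$ is the rank of $D\mapsto D(\partial)F$ on forms of degree $i$. This is also the rank of the pairing
$(D,D')\mapsto(DD')(\partial)F$ between forms of degrees $i$ and $e-i$, so $r_i=r_{e-i}$.

We claim that $D(\partial)F\neq 0$ for every nonzero form $D$ of degree $i\leq k$. After a linear change of variables,
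$q=\sum x_j^2$ and $q(\partial)$ is the Laplacian $\Delta$. As $n\geq 3$, the polynomial $q$ is prime. Let $v$ be the
$q$-adic valuation, and let $H$ be a form prime to $q$. If $D'$ is a form of degree $j\leq a$, then by the Leibniz rule
$$
D'(\partial)(q^aH)\equiv 2^j\,a(a-1)\cdots(a-j+1)\,q^{a-j}D'H \pmod{q^{a-j+1}}.
$$
So $D'(\partial)$ lowers the valuation by exactly $j$ if $q\nmid D'$. For $a\geq 1$, Euler's identity gives
$$
\Delta(q^aH)=2a(2a-2+n+2\deg H)\,q^{a-1}H+q^a\Delta H,
$$
so $\Delta$ lowers the valuation by exactly one. Write $D=q^sD'$ with $q\nmid D'$. Since $v(F)\geq k\geq i$, the first
formula gives $v(D'(\partial)F)=v(F)-i+2s\geq s$. Then $s$ applications of the second give
$v(D(\partial)F)=v(F)-i+s<\infty$, which proves the claim.

Thus $r_i=r_{e-i}=\binom{n-1+i}{i}$ for $i\leq k$. As $e\geq d$, the ranges $0\leq i\leq k$ and
$e-\lceil d/2\rceil<i\leq e$ are disjoint, and the sum of the $r_i$ over them is $c(n,d)$.
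\end{proof}

\section{Return sets on tori}

In this section we prove Theorem~\ref{universal} and reduce Theorem~\ref{main} to Theorem~\ref{rigid}. We begin with an integral
form of the classical minimal representation~\cite{BR}, which we exponentiate as in~\cite{SY}. Commuting matrices are built
from spaces of derivatives in a similar way in algebraic complexity theory~\cite{BT}.

\begin{prop}
\label{construct}
Let $W$ be a shift-stable complex vector space of functions on $\NN^n$ with $\dim W\leq N$. There are commuting
endomorphisms $\Phi_i$ of $\Gm^N$ and a point $P\in\Gm^N(\QQ)$ with the following property. For every system $\cF$ over $\cO$
whose members and their conjugates lie in $W$, there is an algebraic subgroup $Y$ with $Z(\cF)=E(P,\Phi,Y)$.
\end{prop}
\begin{proof}
Let $L$ be the group of $\ZZ$-valued functions in $W$. Evaluation at $\dim W$ suitable points is injective on $W$, so
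$L$ is free of rank $r\leq N$. It suffices to work on $\Gm^r$, since we may add factors on which the maps are the identity and the
target imposes no condition. Let $\mathbf h=(h_1,\ldots,h_r)$ be a basis of $L$, written as a column, and let $\mathbf e_i$ be the standard basis of $\ZZ^n$. As $L$ is
shift-stable, there are integer matrices $A_i$ with $\mathbf h(\bl+\mathbf e_i)=A_i\mathbf h(\bl)$. They commute because the
shifts commute and the $h_j$ are linearly independent. Let $\Phi_i$ be the monomial map with exponent matrix $A_i$ and let
$P:=(2^{h_1(0)},\ldots,2^{h_r(0)})$. Then $\Phi^{\bl}(P)=(2^{h_1(\bl)},\ldots,2^{h_r(\bl)})$. So each $g\in L$ gives a
character $\chi_g$ with $\chi_g(\Phi^{\bl}(P))=2^{g(\bl)}$.

Given $\cF$, let $K$ be a Galois number field over which it is defined. For $f\in\cF$ and $\omega$ in an integral basis
of $K$, the function $g=\operatorname{Tr}_{K/\QQ}(\omega f)$ is $\ZZ$-valued and is a linear combination of conjugates of $f$,
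so it lies in $L$. Since the trace form is nondegenerate, the common zero set of these $g$ is $Z(\cF)$.
Take $Y:=\bigcap\ker\chi_g$.
\end{proof}

\begin{lem}
\label{corner}
If the complement of $\bk+\NN^n$ in $\NN^n$ is realized on $\Gm^N$, where $\bk\in\NN^n$, then $N\geq\prod(\kappa_i+1)$.
\end{lem}
\begin{proof}
Let the complement be $E(P,\Phi,Y)$. Choose a character $\chi$ trivial on $Y$ with $\chi(\Phi^{\bk}(P))\neq 1$. This rational
number has nonzero image under some homomorphism $\nu$ from $\QQ^\times$ to the additive group of a field, namely a $p$-adic
valuation with values in $\QQ$ or the sign with values in $\mathbb F_2$. Put $g(\bl):=\nu(\chi(\Phi^{\bl}(P)))$. Over that field,
$g(\bl)=wA^{\bl}\xi$, where the $A_i$ are the exponent matrices of the $\Phi_i$, the row $w$ is the exponent vector of $\chi$,
and $\xi=\nu(P)$. Consider the matrix
$$
\bigl(g(\bl+\bk-\bl')\bigr)_{\bl,\bl'}=\bigl(wA^{\bl}\cdot A^{\bk-\bl'}\xi\bigr)_{\bl,\bl'},
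$$
with $\bl$ and $\bl'$ running over $\prod\{0,\ldots,\kappa_i\}$. Its rank is at most $N$. Its entries vanish unless
$\bl\geq\bl'$ coordinatewise, and its diagonal entries equal $g(\bk)\neq 0$. In lexicographic order it is therefore triangular and invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), let $W$ be the sum of the spaces $T(f)$ over all conjugates $f$ of members of $\cF$. By Lemmas~\ref{translates}
and~\ref{upper}, $\dim W\leq m\,c(n,d)$, and Proposition~\ref{construct} applies.

For (b), let $a\geq 0$. By linear algebra there is a nonzero $u_a(x)=\sum_{j=1}^m p_j(x)j^x$, with $p_j\in\ZZ[x]$ of degree at most $a$,
which vanishes at the integers $0\leq x<m(a+1)-1$. By the usual induction with Rolle's theorem, a nonzero function of this
shape has at most $m(a+1)-1$ real zeros, so $u_a$ has no others.

If $n=1$ or $d=0$, then $c(n,d)=d+1$, and we apply Lemma~\ref{corner} to the zero set of $u_d(x_1)$.
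If $n=2$, put $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$, so that $c(2,d)=(a+1)(b+1)$. The zero set of
$$
u_a(x_1)\prod_{0\leq i<b}(x_2-i)
$$
is the complement of $(m(a+1)-1,\,b)+\NN^2$, and Lemma~\ref{corner} applies again.
In the remaining case, $n\geq 3$ and $d\geq 1$, we use Theorem~\ref{rigid} with all $d_j=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $W$ be the space of functions given by exponential polynomials of degree at most $d$ with bases in $\Sigma$.
By Lemma~\ref{translates} no nonzero such expression gives the zero function, so $W$ has dimension $D:=m\binom{n+d}{n}$.
Proposition~\ref{construct} provides a universal pair on $\Gm^D$.

Conversely, let $(P,\Phi)$ be universal on $\Gm^N$. Choose $\bl_1,\ldots,\bl_D\in\NN^n$ at which evaluation is injective on $W$.
The dual basis has algebraic coefficients, so after scaling it gives $f_1,\ldots,f_D\in W$ over $\cO$ with $f_i(\bl_j)\neq 0$ exactly when $i=j$.
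Put $Q_j:=\Phi^{\bl_j}(P)$. The subgroup attached to $f_i$ contains $Q_j$ exactly when $j\neq i$, so there is a character $\chi_i$
with $\chi_i(Q_j)=1$ exactly when $j\neq i$. If $N<D$, there is a relation $\prod\chi_i^{a_i}=1$ with $\gcd(a_1,\ldots,a_D)=1$. Evaluating at $Q_i$ gives
$\chi_i(Q_i)^{a_i}=1$. As $\chi_i(Q_i)$ is a rational number other than $1$, every $a_i$ is even, a contradiction.
\end{proof}

\section{Return sets on semiabelian varieties}

In this section we prove Theorem~\ref{rigid}. We use two known results. The first is the Mordell-Lang theorem, and the second is
the power series case of~\cite[Theorem 3]{Ax}.

\begin{thm}[Faltings, Vojta~\cite{Voj}; see also~\cite{McQ}]
\label{ML}
Let $V$ be a closed subvariety of a complex semiabelian variety $X$ and let $\Gamma\leq X(\CC)$ be finitely generated. Then $V\cap\Gamma$ is
covered by finitely many translates of semiabelian subvarieties, each translate being contained in $V$.
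\end{thm}

\begin{thm}[Ax]
\label{ax}
Let $y_1,\ldots,y_r\in\CC[[s_1,\ldots,s_k]]$ have no constant terms and be linearly independent over $\QQ$. Then
$$
\operatorname{trdeg}_{\CC}\CC(y_1,\ldots,y_r,\exp y_1,\ldots,\exp y_r)\geq r+\operatorname{rank}(\partial y_i/\partial s_j).
$$
\end{thm}

Write $d_j=2k_j+\epsilon_j$ with $\epsilon_j\in\{0,1\}$. Let $b_1:=1$, let $b_2,\ldots,b_m$ be distinct primes, and define
$$
q:=x_1x_2-x_3^2-\cdots-x_n^2,\qquad
f:=\sum_{j=1}^m q^{k_j}x_1^{\epsilon_j}\,b_j^{x_1}-x_3.
$$
Absorbing $-x_3$ into the first term, we have $f=\sum P_j\bbeta_j^{\bx}$ with $\bbeta_j=(b_j,1,\ldots,1)$. Each $P_j$ has
degree $d_j$, and its top part is divisible by $q^{k_j}$.

For the rest of the section suppose that $Z:=Z(f)=E(P,\Phi,V)$ as in Theorem~\ref{rigid}, and put $N:=\dim X$. All the data
are defined over a finitely generated field, so we may take $K=\CC$. The ring $\End(X)$ acts faithfully on the period lattice
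of $X$, so it is a finitely generated $\ZZ$-module. In particular, the orbit of $P$ lies in the finitely generated group
$\Gamma:=\End(X)P$, and the differentials $A_i$ of the $\Phi_i$ on $\Lie X$ have algebraic eigenvalues.

Let $H$ be the Zariski closure of $\ZZ P$, with identity component $H^0$ of index $e$. Since $H^0(\CC)$ is divisible, we may
write $P=P_0+\tau$ with $P_0\in H^0(\CC)$ and $\tau$ in the finite group $X[e]$.

Let $\Lambda_0\leq(\Qbar^\times)^n$ be generated by the $\bbeta_j$ and by those joint eigenvalues of $(A_1,\ldots,A_n)$ which have no zero entry.
Choose an odd prime $p$ such that the entries of these generators are units at all places above $p$, and identify $\CC$ with $\CC_p$ by a field
isomorphism. Take a positive integer $M\geq N$ so divisible that
\begin{itemize}
\item $|\mu_i^M-1|_p\leq 1/p$ for all $\bmu\in\Lambda_0$ and all $i$, and
\item each $\Phi_i^{\circ M}$ restricts to an idempotent self-map of $X[e]$.
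\end{itemize}
Put $C:=M\,\NN_{>0}^n$. Then $\Phi^{\bl}(\tau)$ does not depend on $\bl\in C$.

Let $\Lambda$ be the group of functions $\bmu^{\bx}$ on $C$, for $\bmu\in\Lambda_0$. In terms of the $p$-adic logarithm and exponential,
$$
\bmu^{\bl}=\exp L_{\bmu}(\bl)\quad(\bl\in C),\qquad\text{where }L_{\bmu}(\bx):=\sum_i\frac{\log(\mu_i^M)}{M}\,x_i.
$$
The map $\bmu^{\bx}\mapsto L_{\bmu}$ embeds $\Lambda$ in the additive group of linear forms, so $\Lambda$ is free of some finite rank $\rho$.
The group ring $R:=\CC[\bx][\Lambda]$ is thus a unique factorization domain of transcendence degree $n+\rho$ over $\CC$. We regard $f$ as an element of $R$.

For $g=\sum_{\eta\in\Lambda}G_\eta\eta\in R$, put $\delta(g):=\sum_\eta\dim\partial(G_\eta)$. By Lemma~\ref{translates}, applied to $g(M\bx)$,
this is the dimension of the span of the translates of $g$ by $M\NN^n$, as functions on $C$. In particular, a nonzero element
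of $R$ does not vanish identically on $C$, so $C\not\subseteq Z$.

The passage to the tangent space by way of Theorem~\ref{ML} in the next lemma follows the approach of~\cite{GTZ}.

\begin{lem}
\label{linearize}
There are nonzero $g_1,\ldots,g_r\in R$ and constants $\gamma_1,\ldots,\gamma_r\in\CC$ such that $g_1\cdots g_r$ vanishes on $Z\cap C$
and $\delta(g_i+\gamma_i)\leq N$ for each $i$.
\end{lem}
\begin{proof}
By Theorem~\ref{ML}, the points $\Phi^{\bl}(P)$ with $\bl\in Z\cap C$ lie in finitely many cosets $\Phi^{\bk}(P)+B\subseteq V$, with $\bk\in C$ and
$B$ a semiabelian subvariety. We attach one $g$ to each coset.

For $\bl\in C$, the endomorphism $\Psi:=\Phi^{\bl}-\Phi^{\bk}$ kills $\tau$. If $\Psi(P)\in B$, then $\Psi(H)\subseteq B$. Conversely, if
$\Psi(H^0)\subseteq B$, then $\Psi(P)=\Psi(P_0)\in B$. Therefore, for $\bl\in C$,
$$
\Phi^{\bl}(P)\in\Phi^{\bk}(P)+B\iff(A^{\bl}-A^{\bk})\Lie H\subseteq\Lie B.
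$$
These conditions fail for some $\bl\in C$, because $C\not\subseteq Z$. So there are $\xi\in\Lie H$ and a linear form $w$ on $\Lie X$
killing $\Lie B$ such that
$$
g(\bl):=w(A^{\bl}\xi)-\gamma,\qquad\gamma:=w(A^{\bk}\xi),
$$
is not identically zero on $C$. It vanishes at each $\bl\in C$ for which $\Phi^{\bl}(P)$ is in the coset.

Decompose $\Lie X$ into joint generalized eigenspaces. Those whose eigenvalue has a zero entry are killed by $A^{\bl}$ for
$\bl\in C$, since all $\ell_i\geq N$. On each of the others, $A^{\bl}$ is $\bmu^{\bl}$ times a polynomial in $\bl$, with $\bmu\in\Lambda_0$. Thus $g\in R$.
Finally, the translates of $g+\gamma$ are among the functions $w(A^{\bl}\xi')$ with $\xi'\in\Lie X$, so $\delta(g+\gamma)\leq N$.
\end{proof}

\begin{prop}
\label{ideal}
Suppose that $\sum d_j\geq 2$. Then $f$ is a prime element of $R$, and it divides every element of $R$ which vanishes on $Z\cap C$.
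\end{prop}
\begin{proof}
After inverting $x_1$ we may use $q$ as a coordinate in place of $x_2$, so that
$R[1/x_1]=\CC[x_1^{\pm1},q,x_3,\ldots,x_n][\Lambda]$. In these coordinates $f+x_3$ does not involve $x_3$, so $f$ is prime in $R[1/x_1]$.
Moreover $x_1\nmid f$ in $R$, since the monomial $x_3$ occurs in $P_1$. Hence $f$ is prime in $R$.

Next we exhibit many solutions. For $n-1$ parameters $t,u,v_4,\ldots,v_n$, put
$$
S:=\sum_{j=1}^m t^{k_j+\epsilon_j-1}u^{k_j}b_j^t,
$$
where the exponents are nonnegative because $d_j\geq 1$. Define $\theta=(\theta_1,\ldots,\theta_n)$ by
$$
\theta_1:=t,\qquad\theta_2:=u+t\Bigl(S^2+\sum_{i\geq 4}v_i^2\Bigr),\qquad\theta_3:=tS,\qquad\theta_i:=tv_i\quad(i\geq 4).
$$
Then $q(\theta)=tu$, and hence $f(\theta)=tS-\theta_3=0$. Substitute $(t,u,v_4,\ldots,v_n)=M\bs$ with $\bs=(s_1,\ldots,s_{n-1})$.
For every $\bs\in\NN_{>0}^{n-1}$ we obtain a point $\theta(\bs)\in Z\cap C$.

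We now interpolate $b_j^t$ by $\exp(s_1\log b_j^M)$. Each $\theta_i/M$ becomes a power series in $\bs$ without constant term,
whose coefficients lie in $\ZZ_p$ and tend to zero. Hence $L_{\bmu}(\theta)$ has Gauss norm at most $1/p$ in the Tate algebra
$\CC_p\langle\bs\rangle$, and its exponential converges there. We obtain a homomorphism
$$
\pi:R\to\CC_p\langle\bs\rangle\subseteq\CC_p[[\bs]],\qquad x_i\mapsto\theta_i,\quad\bmu^{\bx}\mapsto\exp L_{\bmu}(\theta),
$$
with $\pi(g)(\bs)=g(\theta(\bs))$ for $\bs\in\NN_{>0}^{n-1}$. If $g$ vanishes on $Z\cap C$, then by continuity $\pi(g)$ vanishes on $\ZZ_p^{n-1}$,
so $\pi(g)=0$. In particular $fR\subseteq\ker\pi$, and it remains to prove equality. Both ideals are prime and $R/fR$ has transcendence degree $n+\rho-1$.
So it suffices to show that $\pi(R)$ has transcendence degree at least $n+\rho-1$.

The series $\theta_1,\ldots,\theta_n$ are linearly independent over $\CC_p$. Indeed, suppose that $\sum a_i\theta_i=0$. Setting $t=0$
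gives $a_2=0$, and dividing by $t$ then gives $a_1+a_3S+\sum_{i\geq4}a_iv_i=0$. The series $S$ involves only $t$ and $u$. It is not
constant, since $m\geq 2$ or $k_1\geq 1$ makes its values at positive integers unbounded in $\RR$. So all $a_i$ are zero.
Furthermore, the Jacobian of $\theta$ has rank $n-1$ by the chain rule, because $t=\theta_1$, $u=q(\theta)/\theta_1$ and $v_i=\theta_i/\theta_1$.

Let $L_1,\ldots,L_\rho$ be the linear forms attached to a basis of $\Lambda$. They are linearly independent over $\QQ$.
As $\CC_p$ is uncountable, we may successively choose $\alpha_1,\ldots,\alpha_n\in\CC_p^\times$ so that
$L_1,\ldots,L_\rho,\alpha_1x_1,\ldots,\alpha_nx_n$ are still linearly independent over $\QQ$. By the last paragraph, they remain so after the
substitution $\bx=\theta$. By Theorem~\ref{ax}, the field generated over $\CC_p\cong\CC$ by the $\theta_i$, the $\exp L_j(\theta)$ and the
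$\exp(\alpha_i\theta_i)$ has transcendence degree at least $(\rho+n)+(n-1)$. Discarding the $n$ generators $\exp(\alpha_i\theta_i)$ leaves
the fraction field of $\pi(R)$, which therefore has transcendence degree at least $\rho+n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose first that $\sum d_j\geq 2$. By Lemma~\ref{linearize} and Proposition~\ref{ideal}, there are a nonzero
$h=\sum h_\eta\eta\in R$ and a constant $\gamma$ with $\delta(fh+\gamma)\leq N$.

Write $\beta_j$ for $\bbeta_j^{\bx}\in\Lambda$. Since $\beta_1=1$ and $\beta_2,\ldots,\beta_m$ are multiplicatively independent, the $\beta_j$ are the
vertices of a simplex in $\Lambda\otimes\RR$. So for each $j$ there is an injective homomorphism $\omega_j:\Lambda\to\RR$ with
$\omega_j(\beta_j)>\omega_j(\beta_i)$ for all $i\neq j$. Let $\eta_j$ maximize $\omega_j$ on the support of $h$. Then $\beta_j\eta_j$ can be written in only one
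way as a product of elements of the supports of $f$ and $h$. Consequently $\beta_1\eta_1,\ldots,\beta_m\eta_m$ are distinct, and the
coefficient of $\beta_j\eta_j$ in $fh$ is $P_jh_{\eta_j}$. This polynomial has degree at least $d_j\geq 1$ and its top part is divisible by $q^{k_j}$.
Neither property is affected by adding a constant. By Proposition~\ref{multiples},
$$
N\geq\delta(fh+\gamma)\geq\sum_{j=1}^m c(n,d_j).
$$

There remains the case $m=d_1=1$, in which $Z=\{\ell_1=\ell_3\}$ and $c(n,1)=2$. The point $P$ is not torsion, for otherwise
$P=\tau$ and $\Phi^{\bl}(P)$ would be constant on $C$, which meets both $Z$ and its complement. So if $N<2$, then $X$ is $\Gm$ or an
elliptic curve, $V$ is finite, and $\Psi\mapsto\Psi(P)$ is injective on the domain $\End(X)$. Since $(k,0,k,0,\ldots,0)\in Z$ for all $k$, the powers of $\Phi_1\Phi_3$ form a finite
set, so $\Phi_1\Phi_3$ is zero or a root of unity. In the first case $(1,0,2,0,\ldots,0)\in Z$. In the second, $\Phi_1$ is an automorphism,
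necessarily of some finite order $r$, and $(r,0,\ldots,0)\in Z$. Both conclusions are false.
\end{proof}

\section{Concluding remarks}

\begin{example}
In~\cite[Example 6.3]{SY}, the zero set of $(1+\sqrt2)^{x_1}x_1x_2-21x_2^2-5\sqrt2\,x_1$ is realized on $\Gm^{36}$. This
function and its conjugate lie in the shift-stable space spanned by $1,x_1,x_2,x_2^2$ and the products of
$(1\pm\sqrt2)^{x_1}$ with $1,x_1,x_2,x_1x_2$. Proposition~\ref{construct} therefore realizes the same set on $\Gm^{12}$.
\end{example}

\begin{example}
For $k\geq 1$, the least dimension of a semiabelian variety in characteristic zero on which
$\{\bl\in\NN^3:(\ell_1\ell_2-\ell_3^2)^k=\ell_3\}$ is a return set of commuting endomorphisms is exactly
$c(3,2k)=1^2+2^2+\cdots+(k+1)^2$. More generally, Proposition~\ref{construct} and Lemmas~\ref{translates} and~\ref{upper} show that the bound of Theorem~\ref{rigid} is always attained on a torus.
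\end{example}

\begin{Rk}
By Lemma~\ref{descent} and Theorem~\ref{main}, the zero set of a system over any field of characteristic zero is realized on some $\Gm^N$ over $\QQ$.
The proof of the lemma gives no control of the degree or the length, and we claim no bound for $N$ in this generality.
\end{Rk}

\begin{Rk}
Some restriction on $n$ is needed in Theorem~\ref{rigid}. Every finite subset of $\NN$ is the return set of the point $2\in\Gm$ under squaring
to a finite subvariety. Thus for $n=1$ the zeros of a polynomial of any degree need only one dimension once arbitrary targets are allowed.
\end{Rk}

\begin{Rk}
The length of a system counts a base once for each equation in which it occurs. One may instead allow any number of equations of degree at most $d$
and bound by $m$ only the number of distinct bases, conjugates included. By Theorem~\ref{main}(b) and Proposition~\ref{construct}, the optimal
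dimension for that problem lies between $m\,c(n,d)$ and $m\binom{n+d}{n}\leq 2^n m\,c(n,d)$. We have not determined its exact value when the orbit is
allowed to depend on the system.
\end{Rk}

\begin{thebibliography}{99}
\bibitem{Ax} James Ax, On Schanuel's conjectures, \emph{Ann. of Math.} {\bf 93} (1971), 252--268.
\bibitem{Bell} Jason Bell, An undecidable problem in dynamics, preprint (2026), arXiv:2610.22123.
\bibitem{BR} Jean Berstel and Christophe Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.
\bibitem{BT} Vishwas Bhargava and Anamay Tengse, Explicit commutative ROABPs from partial derivatives, \emph{Proceedings of FSTTCS} 2024.
\bibitem{CGSZ} Pietro Corvaja, Dragos Ghioca, Thomas Scanlon, and Umberto Zannier, The dynamical Mordell-Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic, \emph{J. Inst. Math. Jussieu} {\bf 20} (2021), 669--698.
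\bibitem{GTZ} Dragos Ghioca, Thomas J. Tucker, and Michael E. Zieve, The Mordell-Lang question for endomorphisms of semiabelian varieties, \emph{J. Th\'eor. Nombres Bordeaux} {\bf 23} (2011), 645--666.
\bibitem{Iar} Anthony Iarrobino, Compressed algebras: Artin algebras having given socle degrees and maximal length, \emph{Trans. Amer. Math. Soc.} {\bf 285} (1984), 337--378.
\bibitem{McQ} Michael McQuillan, Division points on semi-abelian varieties, \emph{Invent. Math.} {\bf 120} (1995), 143--159.
\bibitem{Rez} Bruce Reznick, Sums of even powers of real linear forms, \emph{Mem. Amer. Math. Soc.} {\bf 96} (1992), no. 463.
\bibitem{SY} Thomas Scanlon and Yu Yasufuku, Exponential-polynomial equations and dynamical return sets, \emph{Int. Math. Res. Not.} (2014), no. 16, 4357--4367. Numbering follows arXiv:1212.1836.
\bibitem{Voj} Paul Vojta, Integral points on subvarieties of semiabelian varieties, I, \emph{Invent. Math.} {\bf 126} (1996), 133--181.
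\end{thebibliography}

\end{document}
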